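# LOCALIZED STATES AND INTER-LAYER EDGE RELAXATION IN DOUBLE-LAYER QUANTUM HALL SYSTEMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inter-layer relaxation of edge states is studied in a two-dimensional network model, with the localized bulk states retained and the tunneling treated to all orders. Deep in a plateau and for small tunneling amplitude $t$, the rate equation of Yoshioka and MacDonald is derived for the disorder average, with an error that is uniform in the sample length. The relaxation rate is proved to be of order $t^2\ln(1/t)$, whereas theories that keep only the edge channels give $t^2$. The logarithm survives any fixed misalignment of the edges, even when there is no direct tunneling between them. For a strongly anisotropic network the relaxation length is obtained in closed form.

## 1 Introduction

Separate contacts to the layers of a double quantum well [1] allow one to measure how quickly two quantum Hall edges equilibrate. To explain such an experiment [2], Yoshioka and MacDonald [3,4] postulated the rate equation

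$$
\frac{d\mu_\sigma}{dx}=-\frac1\xi\,(\mu_\sigma-\mu_{-\sigma}) \tag{1}
$$

for the edge chemical potentials of the layers $\sigma=\pm$, and calculated the resistances from it. They related $\xi$ to the overlap of the two edge states, which they evaluated for misaligned edges in a tilted field [4].

Later work has treated disorder and interactions along the edge [5–7], tunneling at edge crossings and Landau–Zener transitions [8,9], and the full transmission distribution of two mixed channels [10]. These theories keep only the edge channels, on the ground that the bulk states are localized [11]. For weak tunneling between disordered edges they give a rate proportional to $t^2$.

We show that the localized states cannot be discarded, because they give the leading term at small $t$. In Sect. 2 we define the model and state the result and its consequence for the resistances. Sect. 3 contains the proof and an exactly solvable case. In Sect. 4 we discuss the mechanism and the limits of the result.

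## 2 Resistance

We describe the section of edge between two leads by two Chalker–Coddington networks [12] with independent disorder.

Layer $\sigma$ has plaquettes in columns $x=1,\dots,L$ and rows $y=D_\sigma+1,\dots,H$, with $y$ increasing downward into the bulk. We take $D_-=0$ and $D_+=D$, so that $D$ is the misalignment. Each plaquette is a counterclockwise loop of four links. The edge channel runs along row $D_\sigma$ and consists of links $E_1,\dots,E_{L+1}$, with $E_x$ in column $x$. The links $E_1$ and $E_{L+1}$ are the incoming and outgoing leads. The other three sides are reflecting.

A node joins each pair of neighboring plaquettes. Another joins the top plaquette of column $x$ to the edge, between $E_x$ and $E_{x+1}$. At a node the electron stays on its loop, or on the edge, with amplitude $\sqrt{1-q^2}$, and switches with amplitude $\pm q$. Each link $a$ carries an independent uniform phase factor $z_a$. Small $q$ means deep in the plateau, with a localization length of order $1/\ln(1/q)$.

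Wherever two plaquettes overlap, one link of each is joined by a junction of amplitude $t$. Direct tunneling between the edges is represented by junctions of amplitude $t'\le t$ between $E_x^+$ and $E_x^-$, for $x\le L$. Junction $r$ acts as

$$
M_r=\begin{pmatrix}\sqrt{1-t_r^2}&-t_re^{-i\theta_r}\\ t_re^{i\theta_r}&\sqrt{1-t_r^2}\end{pmatrix}.
$$

The $\theta_r$ are independent and uniform, as they are when the parts of a link before and after the junction have independent phases. The Aharonov–Bohm phases of an in-plane field only shift the $\theta_r$. Tilting the field therefore affects averages only through $t$ and $t'$.

Let $S$ be the $2\times2$ scattering matrix and $T_L=|S_{+-}|^2$ the probability of changing layer. Write $\tau=t^2$ and $\Lambda=\ln(1/\tau)$.

**Theorem.** *There are absolute constants $q_0,c_1,c_2>0$ with the following property. Fix $0<q\le q_0$ and $D\ge0$. For all sufficiently small $\tau$, all $0\le t'\le t$ and all $H\ge\Lambda$, there is a length $\xi$, independent of $L$, such that*

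$$
c_1\,\frac{\tau\ln(1/\tau)}{\ln(1/q)}\ \le\ \frac1\xi\ \le\ c_2\,\frac{\tau\ln(1/\tau)}{\ln(1/q)} \tag{2}
$$

*and, for all $L\ge\Lambda^{16}$,*

$$
\langle T_L\rangle=\tfrac12\bigl(1-e^{-2L/\xi}\bigr)\bigl[1+O(1/\Lambda)\bigr]. \tag{3}
$$

*The constant in the error term depends only on $q$ and $D$.*

A section conserves $\mu_++\mu_-$ and multiplies $\mu_--\mu_+$ by $1-2T_L$. Thus Eq. (3) is the integrated form of Eq. (1). Since $\Lambda^{16}/\xi\to0$, it covers the whole crossover from weak to strong coupling.

As an example, take a Hall bar of length $L$ with leads on the minus layer only and voltage probes at $x_1<x_2$. As in Ref. [3], we assume that successive sections add incoherently, and we use the mean transfer of each. The resistances are then those of Ref. [3]:

$$
R_{xx}=\frac h{2e^2}\,\frac{e^{-2x_1/\xi}-e^{-2x_2/\xi}}{1+e^{-2L/\xi}},\qquad
R_{xy}=\frac h{2e^2}\left[1+\frac{\cosh[(L-2x_1)/\xi]}{\cosh(L/\xi)}\right].
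$$

For $L\ll\xi$, Eq. (2) now gives $R_{xx}$ of order $t^2\ln(1/t)$ and $h/e^2-R_{xy}$ of order $t^4\ln^2(1/t)$. This holds for every fixed $D$, and also for $t'=0$.

## 3 Relaxation length $\xi$

Below, $C$ denotes constants that depend at most on $q$ and $D$, and $\tau$ is small enough that $t\le q$. We use three lengths: an even integer $w=\Lambda^2+O(1)$, the block length $b=\lceil\Lambda^{15}\rceil$, and the depth $Y=\lceil16\Lambda/\ln(1/q)\rceil$.

We allow any set of junctions to be switched off. We also allow *walls*, made by setting $q=0$ at all nodes between the plaquettes of two adjacent columns. The two sides of a wall communicate only through the edge links.

Consider the rectangle of $b$ columns whose junctions are off in the first and last $w/2$ columns. Let $p$ be its mean transfer probability, and define

$$
1/\xi=p/b .
$$

### 3.1 Scattering states

One step of propagation is $W=ZUM$, where $Z$, $U$ and $M$ contain the phases, nodes and junctions. The element $G(a,a')$ of $G=(1-W)^{-1}$ is the amplitude from link $a'$ to link $a$. The inverse exists almost surely, since $\det(1-W)$ is a nonzero polynomial in the $z_a$.

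Let $\psi$ consist of the two columns of $G$ belonging to the incoming leads, and $\chi$ of the two rows belonging to the outgoing leads. The operators $1-WW^\dagger$ and $1-W^\dagger W$ project on these leads. Hence

$$
G+G^\dagger-1=\psi\psi^\dagger=\chi^\dagger\chi,\qquad \chi=S\psi^\dagger . \tag{4}
$$

The last relation follows from the preceding one by restriction to the incoming leads. For two networks, the resolvent identity then gives

$$
S^{-1}S'=1+\psi^\dagger(W'-W)\psi' . \tag{5}
$$

In an isolated layer, the dependence of $\psi(a)$ on $z_a$ is

$$
\psi(a)=\frac{z_a\alpha}{1-z_a\omega},\qquad |\alpha|^2=1-|\omega|^2\equiv\Gamma(a). \tag{6}
$$

Here $\alpha$ and $\omega$ are the amplitudes of first arrival and first return, and the second relation is the diagonal element of Eq. (4). Thus $\Gamma(a)$ is the probability of escaping from $a$ without returning.

The average of $|\psi(a)|^2$ over $z_a$ equals 1, however small $\Gamma(a)>0$ may be. The first-order amplitude $\sum_rt_re^{-i\theta_r}\psi_+^*(r)\psi_-(r)$ therefore has mean square $\sum_rt_r^2$. This is proportional to the *area* of the sample, so the golden rule gives no finite rate per unit length as $H\to\infty$.

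### 3.2 Localization and causality

The first lemma uses the fractional-moment method [13], which was applied to this network in Ref. [14].

**Lemma 1.** *The following bounds hold for $q\le q_0$, also when some links are made absorbing by setting $z_a=0$.*

*(a) $\langle|G(a,a')|^s\rangle\le C/(1-s)$ for $0<s<1$.*

*(b) $\langle|G(a,a')|^{1/2}\rangle\le Cq^{j/4}$ if $a$ lies $j\ge0$ columns upstream of $a'$.*

*(c) $\langle|\psi(a)|^{1/4}\rangle\le Cq^{y/8}$ if $a$ lies in row $y$.*

*Proof.* (a) The distribution of $W$ is invariant under $W\to\zeta W$ with $|\zeta|=1$. For a unit vector $v$, the function $\varphi(\zeta)=v^\dagger(1+\zeta W)(1-\zeta W)^{-1}v$ is analytic in the unit disc, with $\mathrm{Re}\,\varphi\ge0$ and $\varphi(0)=1$. So $|\varphi|^s\le\mathrm{Re}\,\varphi^s/\cos(\pi s/2)$, and its mean on the circle is at most $1/(1-s)$. Polarization gives (a).

(b) Decomposing repeatedly at the last visit to the starting link gives the self-avoiding path expansion

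$$
G(a,a')=\sum_{\gamma}\ \prod_{i=0}^{n-1}W(\gamma_{i+1},\gamma_i)\prod_{i=0}^{n}\frac1{1-z_{\gamma_i}\omega_i}.
$$

Here $\omega_i$ is the return amplitude to $\gamma_i$ with $\gamma_0,\dots,\gamma_{i-1}$ deleted. It satisfies $|\omega_i|\le1$ and does not depend on $z_{\gamma_0},\dots,z_{\gamma_i}$. Average over these phases in order, using $\langle|1-z\omega|^{-1/2}\rangle_z\le2$. A path then contributes at most $2^{n+1}\prod|W|^{1/2}$ to the half moment.

Call a step weak if it switches at a node or changes layer, so that $|W|\le q$. A self-avoiding path with $k$ weak steps has at most $3(k+1)$ other steps on plaquettes. Its remaining steps run downstream along an edge. If it ends $j$ columns upstream, there are at most $k-j$ of those. Hence $k\ge j$ and $n\le5k+3$.

There are at most $4^n$ paths of length $n$. The half moment is therefore at most $C\sum_{k\ge j}(8^5q^{1/2})^k$, which proves (b) for a small absolute $q_0$.

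(c) Let $G_{\rm b}$ be the Green function with all edge links deleted. The same count gives $\langle|G_{\rm b}(a,a')|^{1/2}\rangle\le Cq^{j/4}$, where $j$ is now the lattice distance between the two plaquettes. On a bulk link, $\psi(a)=\sum_{a',E}G_{\rm b}(a,a')W(a',E)\psi(E)$, where $E$ runs over the edge links. Take the power $1/4$ term by term, and use the Cauchy–Schwarz inequality and (a). The sum over $E$ is geometric and gives (c). On the edge links (c) follows from (a). ∎

We write $X\approx X'$ if $\langle\|X-X'\|^2\rangle=O(\tau^{10})$.

**Lemma 2.** *Let changes 1 and 2 of a network 0 consist of switching junctions or inserting walls. Suppose that all of change 2 lies at least $w/3$ columns downstream of all of change 1. Then*

$$
S_2^{-1}S_{12}\approx S_0^{-1}S_1 .
$$

*Proof.* Let $P_1$ and $P_2$ be the changes in $W$. By Eq. (5), the difference of the two sides is $\psi_2^\dagger P_1\psi_{12}-\psi_0^\dagger P_1\psi_1$. Insert $\psi_2=\psi_0+G_2P_2\psi_0$ and $\psi_{12}=\psi_1+G_{12}P_2\psi_1$.

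Each remaining term contains a factor $\psi$ at a row $y$ in the first region, a factor $\psi$ at a row $y'$ in the second, and a Green function running $j\ge w/3-2$ columns upstream. By Hölder's inequality and Lemma 1, its moment of order $1/12$ is at most $Cq^{(y+y'+j)/24}$. The sum of these is at most $Cwq^{w/72}$, uniformly in $L$ and $H$. The difference is bounded by 2, so its mean square obeys the same bound. This is smaller than any power of $\tau$. ∎

For a set $I$ of columns, let $S_I$ be the scattering matrix with junctions on only in $I$. Put $K(I)=S_\emptyset^{-1}S_I$ and $T(I)=|K(I)_{+-}|^2$, noting that $S_\emptyset$ is diagonal. For disjoint sets, with $I_2$ at least $w/3$ downstream of $I_1$, Lemma 2 becomes

$$
K(I_0\cup I_1\cup I_2)\approx K(I_0\cup I_2)\,K(I_0)^{-1}K(I_0\cup I_1). \tag{7}
$$

This is a spatial analogue of the decomposition of time evolution in Ref. [15].

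Deep junctions can also be removed. Switch off those below row $Y$ in a window of $l$ columns. Equation (5), Lemma 1(c) and the Cauchy–Schwarz inequality give $\langle\|\delta S\|^{1/8}\rangle\le Clq^{Y/8}$. Since $\|\delta S\|\le2$,

$$
\langle\|\delta S\|^2\rangle\le Cl\tau^2 . \tag{8}
$$

### 3.3 Upper bound

We use Jensen's formula in the manner of Herman [16]. It gives $\langle\ln|A+Bz|\rangle_z=\ln\max(|A|,|B|)$, which has two consequences.

- If a polynomial $\Phi$ is affine in each $z_a$, then $\langle\ln|\Phi|\rangle$ is at least the logarithm of the modulus of any one of its coefficients.
- $\langle\ln|\det(1-W)|\rangle=0$. To see this, average over a common phase and use the fact that the eigenvalues of $W$ lie in the closed unit disc.

**Lemma 3.** *For any junction amplitudes, and without any assumption of localization,*

$$
\langle T\rangle\le\langle-\ln(1-T)\rangle\le-\sum_r\ln(1-t_r^2).
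$$

*Proof.* We have $1-T=|S_{--}|^2$ and $S_{--}=\pm\Phi/\det(1-W)$. Here $\Phi$ is the minor of $1-W$ without row $E_1^-$ and column $E_{L+1}^-$. It is affine in each $z_a$, because $z_a$ multiplies a single row.

Consider the monomial containing every phase of the minus layer except that of $E_1^-$, and no phase of the plus layer. Up to sign, its coefficient is the determinant of the unitary node matrix of the minus layer times $\prod_r\sqrt{1-t_r^2}$. The two consequences above give the claim. ∎

After the removal of deep junctions, a window $I$ of $l$ columns has at most $l(Y+1)$ junctions. Lemma 3 and Eq. (8) therefore give

$$
\langle T(I)\rangle\le17\,l\,\tau\Lambda/\ln(1/q). \tag{9}
$$

This proves the upper bound in Eq. (2).

### 3.4 Lower bound

Take a window $I$ of $l\le b$ columns, with the deep junctions removed. It has $N\le Cl\Lambda$ junction links in each layer. Let $\mathcal G_\sigma$ be $G-1$ for the isolated layer $\sigma$, restricted to these links. Put

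$$
g_\sigma=1+\|\mathcal G_\sigma\|,\qquad u=t\sqrt{g_+g_-}.
$$

The variables $g_+$ and $g_-$ are independent, and Lemma 1(a) gives $\langle g_\sigma^s\rangle\le CN^2/(1-s)$. By Eq. (4), the restricted scattering states satisfy $\|\psi_\sigma\|^2\le2g_\sigma$.

Let $V=M-1$ and $\mathcal G=\mathcal G_+\oplus\mathcal G_-$. Equation (5) and the resolvent identity give

$$
K=1+\psi^\dagger V(1-\mathcal GV)^{-1}\psi .
$$

With $g=g_+\oplus g_-$, this expression is unchanged by the rescaling

$$
\psi\to g^{-1/2}\psi,\qquad \mathcal G\to g^{-1/2}\mathcal Gg^{-1/2},\qquad V\to g^{1/2}Vg^{1/2}.
$$

After rescaling, $\|\psi\|^2\le2$ and $\|\mathcal G\|\le1$. The inter-layer part $V_1$ of $V$ has norm at most $u$, and the rest has norm at most $u^2$. Hence

$$
\|K-1-\psi^\dagger V_1\psi\|\le Cu^2\qquad(u\le1/4). \tag{10}
$$

In particular $\|K-1\|^2\le C\min(u^2,1)\le Cu^{2s}$ for all $u$. Choose $s=1-1/\Lambda$, and restore the deep junctions by Eq. (8). For a short window this gives a bound that we need in Sect. 3.5:

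$$
\langle\|K(I)-1\|^2\rangle\le C\tau\Lambda^{14}\qquad(l\le3w). \tag{11}
$$

Now consider the rectangle that defines $p$, and the event that $g_+,g_-\le\tau^{-1/5}$. On this event $u^2\le\tau^{3/5}$. The event does not depend on the $\theta_r$, so the cross terms in $|(\psi^\dagger V_1\psi)_{+-}|^2$ average to zero. Equations (8) and (10) yield

$$
\sqrt p\ \ge\ \Bigl[\sum_rt_r^2\,\kappa_+(r)\kappa_-(r)\Bigr]^{1/2}-C\tau^{3/5}, \tag{12}
$$

where

$$
\kappa_\sigma(r)=\bigl\langle|\psi_\sigma(r)|^2\,\mathbf 1(g_\sigma\le\tau^{-1/5})\bigr\rangle .
$$

**Lemma 4.** *For small $\tau$, $\kappa_\sigma(r)\ge1/2$ at every plaquette junction in a row $y\le\Lambda/[240\ln(1/q)]$.*

*Proof.* We work in one layer, and let $G'$ be its Green function with $z_r=0$. Let $Q\ge1$ be the sum of $|G'(a,a')|$ over all $a,a'$ that are junction links or their immediate predecessors.

Restoring $z_r$ is a perturbation of rank one, with denominator $|1-z_r\omega|\ge\Gamma(r)/2$. Therefore

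$$
g_\sigma\le2+Q+2Q^2/\Gamma(r)\le5Q^2/\Gamma(r).
$$

Neither $Q$ nor $\Gamma(r)$ depends on $z_r$. Averaging Eq. (6) over $z_r$ gives

$$
\kappa_\sigma(r)\ge\mathrm{Prob}\bigl[\,Q\le\tau^{-1/25}\ \text{and}\ \Gamma(r)\ge\tau^{1/10}\,\bigr].
$$

The first condition fails with probability at most $CN^2\tau^{1/50}$, which tends to zero. For the second we show that

$$
\langle\ln[1/\Gamma(r)]\rangle\le8y\ln(1/q)+C. \tag{13}
$$

Let $r$ lie in column $x+1$. Flux from the left enters column $x$ through one *entry link* in each row: the link $E_x$, or the link that leaves the left node of a plaquette. Make all links in columns $\ge x$ absorbing, and let $v(a)$ be the amplitude arriving at entry link $a$, in row $y_a$.

Flux conservation gives $\sum_a|v(a)|^2=1$. We can therefore choose $a$, as a function of the phases on the left, such that $|v(a)|^2\ge1/[2(y_a+1)^2]$. By Lemma 1(c) and Markov's inequality, $y_a$ has an exponential tail. So $\langle y_a\rangle\le C$ and $\langle\ln|v(a)|\rangle\ge-C$.

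Let $\gamma$ be a shortest path from $a$ to $r$ in columns $\ge x$ that meets no other entry link. Crossing into column $x+1$ and following that column shows that $\gamma$ has at most $4(y+y_a+2)$ steps. Each step has an amplitude of modulus at least $q$.

Write the first-arrival amplitude at $r$ as $\alpha=\Phi/\det(1-W')$, where $W'$ has $z_r=0$ and $\Phi$ is affine in each phase. Keep the phases on the left fixed, and set those on the right to zero except along $\gamma$. The term of lowest degree in $\alpha$ is then $v(a)$ times the amplitude of $\gamma$, because a shortest path has no shortcuts.

The corresponding coefficient of $\Phi$ is thus $v(a)$ times the node amplitudes along $\gamma$ times the determinant of the left part. Apply Jensen's formula to the phases on the right, and then average over those on the left. Both determinants have zero mean logarithm, and Eq. (13) follows.

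Since $\Gamma\le1$, Markov's inequality and Eq. (13) give $\mathrm{Prob}[\Gamma(r)<\tau^{1/10}]\le1/3+o(1)$ in the stated rows. ∎

The number of junctions covered by Lemma 4 is $(1+o(1))\,b\Lambda/[240\ln(1/q)]$. Equation (12) now gives $p\ge10^{-3}\,b\tau\Lambda/\ln(1/q)$. This completes the proof of Eq. (2), and shows that $p$ is of order $\tau\Lambda^{16}$.

### 3.5 Long samples

Put $\Theta(x)=\langle1-2T([1,x])\rangle$. For $x=0,b,2b,\dots$ with $x+2b\le L$, we claim that

$$
\Theta(x+b)=(1-2p)\,\Theta(x)+O(p/\Lambda). \tag{14}
$$

Split $[1,x+b]$ into $A=[1,x]$, $F=(x,x+w]$ and $B=(x+w,x+b]$. Let $A_1$ be the last $w$ columns of $A$, let $A_0=A\setminus A_1$, and let $A_2$ be the last $w$ columns of $A_0$. These sets are empty if $x=0$. Let $B_1$ be the first $w$ columns of $B$.

Using Eq. (7) with $I_0=A_1$ and then with $I_0=B_1$, and separately with $I_0=A_2$, we obtain

$$
K([1,x+b])\approx K(B)\,J\,K(A),\qquad K(A)\approx J'K(A_0),
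$$

where

$$
J=K(B_1)^{-1}K(A_1\cup F\cup B_1)K(A_1)^{-1},\qquad J'=K(A_2\cup A_1)K(A_2)^{-1}.
$$

By Eq. (11), both $J-1$ and $J'-1$ have mean square norm $O(p/\Lambda^2)$.

Represent each $2\times2$ unitary by a rotation $R$ of the layer pseudospin, with $\mathbf e$ along the layer axis, so that $1-2T=\mathbf e\cdot R\mathbf e$. Define

$$
\mathbf n=R_A\mathbf e,\quad \mathbf n_0=R_{A_0}\mathbf e,\quad \mathbf m=R_B^{\mathsf T}\mathbf e,\quad \mathbf f=R_J^{\mathsf T}\mathbf e-\mathbf e .
$$

Then

$$
1-2T([1,x+b])\approx\mathbf m\cdot\mathbf n+(\mathbf m-\mathbf e)\cdot(R_J-1)\mathbf n+\mathbf f\cdot(\mathbf n-\mathbf n_0)+\mathbf f\cdot\mathbf n_0 .
$$

We average the four terms in turn. Adding a constant to all $\theta_r$ in a set $I$ preserves the distribution, and conjugates $K(I)$ by a rotation about $\mathbf e$.

1. A shift of the $\theta_r$ in $B$ rotates $\mathbf m$ and leaves $\mathbf n$ fixed. So $\langle\mathbf m\cdot\mathbf n\rangle=\langle(1-2T(A))(1-2T(B))\rangle$. Insert walls after columns $x+w/2$ and $x+b+w/2$. By Lemma 2, this changes $K(A)$ and $K(B)$ only by diagonal phases and negligible errors. With the walls, $T(A)$ and $T(B)$ are independent, and $\langle T(B)\rangle=p$.
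2. Since $|\mathbf m-\mathbf e|^2=4T(B)$, the second term has mean $O(p/\Lambda)$, by the Cauchy–Schwarz inequality.
3. The third term has mean $O(p/\Lambda^2)$, by the same inequality.
4. A shift of the $\theta_r$ in $A_0$ rotates $\mathbf n_0$ and leaves $J$ fixed. Only the component $\mathbf f\cdot\mathbf e=-|\mathbf f|^2/2$ survives the average, and it contributes $O(p/\Lambda^2)$.

This proves Eq. (14). Starting from $\Theta(0)=1$ and summing the errors geometrically, we find

$$
\Theta(nb)=(1-2p)^n+O\bigl(\Lambda^{-1}\min(1,np)\bigr).
$$

Choose $n$ such that $b\le L-nb<2b$. The same decomposition with $B=(nb+w,L]$, together with Eq. (9), gives $\Theta(L)=\Theta(nb)+O(p)$. Also $(1-2p)^n=e^{-2L/\xi}+O(p)$.

Finally, $p=b/\xi\le C\Lambda^{-1}\min(1,L/\xi)$ for $L\ge\Lambda^{16}$. This proves Eq. (3) and the theorem. ∎

### 3.6 An exactly solvable network

The coefficient of the logarithm can be found in a strongly anisotropic network. Put walls between all columns, and take $t'=0$ and $H\to\infty$. Let the remaining nodes of layer $\sigma$ have a small staying probability $\rho_\sigma=1-q_\sigma^2$. Each column is then a pair of disordered wires with a long localization length, a regime outside the theorem.

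The columns are independent, and their $\theta_r$ can be shifted separately. So $\langle1-2T_L\rangle=(1-2\langle T_1\rangle)^L$ exactly, and

$$
1/\xi=-\tfrac12\ln\bigl(1-2\langle T_1\rangle\bigr).
$$

Take $D=0$ first, and build a column from the bottom upward. A junction and a node respectively change its transfer probability according to

$$
T\to\Bigl|\sqrt{(1-\tau)T}+\sqrt{\tau(1-T)}\,e^{i\phi}\Bigr|^2,\qquad
T\to\frac{(1-\rho_\sigma)T}{\bigl|1-\sqrt{\rho_\sigma(1-T)}\,e^{i\phi}\bigr|^2},
$$

with a new uniform phase $\phi$ at each step. To first order, the first map has drift $\tau(1-2T)$ and variance $2\tau T(1-T)$. The second has drift $-\rho_\sigma T^2$ and variance $2\rho_\sigma T^2(1-T)$.

In the limit $\tau,\rho_\sigma\to0$ at fixed $\epsilon=\tau/(\rho_++\rho_-)$, the distribution of $T$ therefore obeys

$$
\partial_y\mathcal P=\partial_T\Bigl\{(1-T)\bigl[\tau T\,\partial_T\mathcal P+(\rho_++\rho_-)\,\partial_T(T^2\mathcal P)\bigr]\Bigr\},
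$$

where $y$ now counts the rows added. For a deep column $\mathcal P$ is the stationary solution with zero flux. This satisfies $(T+\epsilon)\mathcal P'=-2\mathcal P$, so that

$$
\mathcal P(T)=\frac{\epsilon(1+\epsilon)}{(T+\epsilon)^2},\qquad
\langle T_1\rangle=\epsilon(1+\epsilon)\ln\Bigl(1+\frac1\epsilon\Bigr)-\epsilon . \tag{15}
$$

This holds for all $\epsilon$. The mean tends to $1/2$ for large $\epsilon$, and to $\epsilon[\ln(1/\epsilon)-1]$ for small $\epsilon$.

A misalignment adds $D$ rows that contain only nodes of the minus layer. These nodes act by isometries of the hyperbolic disc, and preserve the measure $dT/T^2$. The bound $\mathcal P\le\epsilon(1+\epsilon)/T^2$ therefore persists through these rows. It follows that $-\partial_y\langle T\rangle=\rho_-\langle T^2\rangle\le\rho_-\epsilon(1+\epsilon)$, and for small $\epsilon$

$$
1/\xi=\epsilon\,\bigl[\ln(1/\epsilon)+O(1+\rho_-D)\bigr]. \tag{16}
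$$

Misalignment lowers the rate at most linearly in $D$.

## 4 Discussion

The logarithm has a simple interpretation. A localized state at depth $y$ is rarely in resonance, but its intensity is large when it is, and by Eq. (6) the two effects compensate exactly. Every row of junctions thus contributes as much as the edge does. This stops at the depth where $\Gamma_+\Gamma_-\sim\tau$, beyond which a resonant pair of states exchanges the electron faster than it can escape. Since $\Gamma_\sigma$ decays exponentially, that depth is proportional to $\ln(1/\tau)$.

Resonant tunneling through localized states is familiar as a source of backscattering between opposite edges [17]. Rare long-lived resonances also control reflection from a weakly absorbing localized wire [18], which is the closest analogue of Eq. (15) known to us. We have not found the logarithmic law for inter-layer relaxation in earlier work.

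The weak tilt dependence seen in the experiment was attributed in Ref. [4] to crossings of misaligned edges. The present mechanism also depends on tilt only through the local tunneling amplitude, and it needs no crossings. We do not claim that it dominates in that sample. It requires localized states at the Fermi level, and when their density is low the direct process can be larger at accessible $t$. For $L\ll\xi$ the mean is carried by rare resonances, so a comparison requires data averaged over energy or field.

The theorem concerns noninteracting electrons, independent disorder in the two layers, and small $q$. The last condition is needed only for the exponential decay in Lemma 1. Our constants $c_1=10^{-3}$ and $c_2=17$ are crude, and we have determined the exact coefficient only for the anisotropic network. The resonance picture suggests that in two dimensions it tends to $1/4$ as $q\to0$, but we have not proved this. The theory predicts that $R_{xx}/t^2$ in a coherent, weakly coupled double layer keeps growing logarithmically as the tunneling is reduced.
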